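\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\flatc}{\mathcal{A}^{\flat}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\rh}{\widetilde{\Pi}}
\newcommand{\co}{\colon}

\title[Eigenbundles and the topological Atiyah--Segal map]{Eigenbundles, multiplicity bundles, and the topological Atiyah--Segal map}
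\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuous family of unitary representations of a discrete group $G$ determines a vector bundle over the product of the parameter space with $BG$. Ramras expressed the topological Atiyah--Segal map in terms of these bundles, and used deformation $K$--theory to prove theorems on flat connections over the Heisenberg manifold and on groups with Kazhdan's property (T).

We give short proofs of his formula and of both theorems, working directly with vector bundles. In the Heisenberg case the homotopy classes become explicit and avoid the images of the full gauge group in every degree. In the property (T) case the parameter space may be any finite complex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The work of Atiyah and Segal~\cite{AS} compares the representations of a compact group with the vector bundles over its classifying space. Representations of an infinite discrete group $G$ can move in continuous families, and a family
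$$\rho\co S^m\longrightarrow \Hom(G,U(n))$$
gives a bundle $E_\rho$ over $S^m\times BG$. Ramras~\cite{R} organized this construction into the \emph{topological Atiyah--Segal map}
$$\wt{\alpha}_m\co \wt{K}^{\mathrm{def}}_m(G)\longrightarrow \wt{K}^{-m}(BG),$$
whose source is the reduced deformation $K$--theory of $G$.

His paper has three principal theorems: a formula for $\wt{\alpha}_m$ in terms of $E_\rho$, and two geometric applications. The applications are deduced from Lawson's computations in stable homotopy theory, and one of them also uses a map of $E_\infty$ ring spectra. We prove all three theorems at full strength without this machinery. The idea in both applications is to split $E_\rho$ into subbundles, by a projection that depends continuously on the representation.

\begin{itemize}
\item In Section~\ref{TAS-sec} we prove the formula~\cite[Theorem 5.3]{R} (Theorem~\ref{TAS}). One split exact sequence gives both the formula and the isomorphism needed to state it.

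\item In Section~\ref{H-sec} we prove that the space of flat unitary connections over the Heisenberg manifold has very large homotopy groups~\cite[Theorem 7.6]{R} (Theorem~\ref{H-thm}). We write the classes down and detect them by the eigenbundles of a central element. This also answers both parts of~\cite[Question 7.7]{R}, which asks for a more explicit construction and for a statement about the full gauge group in odd degrees.

\item In Section~\ref{T-sec} we prove that $E_\rho$ is torsion in reduced $K$--theory when $G$ has property (T)~\cite[Theorem 8.1]{R} (Theorem~\ref{T-thm}). This follows from the isotypic decomposition of $\rho$, and holds for non-spherical families too.
\end{itemize}

The three proofs are independent, and none uses a result of~\cite{R}. Section~\ref{prev-sec} compares them with the earlier arguments and gives the sources of the ideas. We use basic facts about complex $K$--theory and vector bundles freely~\cite{Atiyah, Husemoller}.

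\section{The topological Atiyah--Segal map}\label{TAS-sec}

Let $G$ be a discrete group such that $BG$ has the homotopy type of a finite CW complex. We work with compactly generated spaces and with the simplicial models of classifying spaces. A \emph{family} of representations is a continuous map $\rho\co\Sigma\to\Hom(G,U(n))$, written $s\mapsto\rho_s$. Its associated vector bundle is
$$E_\rho=(\Sigma\times EG\times\bbC^n)/G\longrightarrow\Sigma\times BG,\qquad g\cdot(s,e,v)=(s,eg^{-1},\rho_s(g)v).$$
The map $[s,e,v]\mapsto[E\rho_s(e),v]$ into $EU(n)\times_{U(n)}\bbC^n$ is an isomorphism on fibers. Hence, as in~\cite[Lemma 4.1]{BR},
\begin{equation}\label{classify}
E_\rho \text{ is classified by } (s,b)\longmapsto B\rho_s(b).
\end{equation}

We recall the definitions that enter the formula. Under block sum,
$$\Rep(G)=\coprod_n\Hom(G,U(n))\qquad\text{and}\qquad \V(T)=\coprod_n\Map_*(T,BU(n))$$
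are homotopy commutative monoids, for any based space $T$. For such a monoid $M$ and $m\geq1$, let $\rh_mM$ be the Grothendieck group $\Gr[S^m,M]$ of unbased homotopy classes, modulo the subgroup generated by the constant maps.

\begin{definition}
The functor $B$ gives a map of monoids $\Rep(G)\to\V(BG)$. The topological Atiyah--Segal map in degree zero, and its reduced form in degrees $m\geq1$, are the induced maps
$$\alpha_0\co\Gr\,\pi_0\Rep(G)\to\Gr\,\pi_0\V(BG),\qquad \wt{\alpha}_m\co\rh_m\Rep(G)\to\rh_m\V(BG).$$
\end{definition}

These are the maps described by~\cite[Theorem 5.3]{R}. Their sources are identified with $K^{\mathrm{def}}_0(G)$ and $\wt{K}^{\mathrm{def}}_m(G)$ in~\cite{R-gp}; our arguments do not use that identification. The comparison with $K$--theory is made by the map
$$\Psi\co\wt{K}^{-m}(BG)=\pi_m\Map_*(BG,BU)\longrightarrow\rh_m\V(BG),$$
which takes the class of a based map $S^m\to\Map_*(BG,BU(n))$ to its unbased class.

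Let $\pi\co S^m\times BG\to S^m\wedge BG$ be the quotient map, and recall that $\pi^*$ is injective on reduced $K$--theory. Write $\wt{\rho(1)}$ for the constant family whose value is that of $\rho$ at the basepoint $1\in S^m$.

\begin{theorem}\label{TAS}
For $m\geq1$ the map $\Psi$ is an isomorphism, and every family $\rho\co S^m\to\Hom(G,U(n))$ satisfies
$$\Psi^{-1}\wt{\alpha}_m[\rho]=(\pi^*)^{-1}\left([E_\rho]-[E_{\wt{\rho(1)}}]\right).$$
In degree zero, $\Gr\,\pi_0\V(BG)=K^0(BG)$ and $\alpha_0[\rho]=[E_\rho]$.
\end{theorem}

\begin{proof}
Since $BU(n)$ is simply connected, based and unbased homotopy classes of maps into it agree. So $\Gr\,\pi_0\V(T)=K^0(T)$ for every connected CW complex $T$ homotopy equivalent to a finite one. Taking $T=BG$ and using (\ref{classify}) settles degree zero.

For $m\geq1$, take $T=(S^m\times BG)/(S^m\times *)$. By adjunction $[S^m,\V(BG)]=\pi_0\V(T)$, and the constant maps correspond to the bundles pulled back along the projection $p\co T\to BG$. Thus
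$$\rh_m\V(BG)=K^0(T)/p^*K^0(BG).$$
The slice $\{1\}\times BG$ gives a cofiber sequence $BG\xrightarrow{i}T\xrightarrow{c}S^m\wedge BG$ with $pi=\mathrm{id}$. Hence $c^*$ is injective and
$$K^0(T)=c^*\wt{K}^0(S^m\wedge BG)\oplus p^*K^0(BG),$$
the projection onto the first summand being $\xi\mapsto\xi-p^*i^*\xi$. By its definition, $\Psi$ is $c^*$ followed by reduction modulo the second summand, which contains the trivial bundles. So $\Psi$ is an isomorphism, and
$$c^*\Psi^{-1}[\xi]=\xi-p^*i^*\xi.$$
Let $\xi$ be the class of $B\circ\rho$, and pull this equation back to $S^m\times BG$. By (\ref{classify}) it becomes $\pi^*\Psi^{-1}\wt{\alpha}_m[\rho]=[E_\rho]-[E_{\wt{\rho(1)}}]$.
\end{proof}

The same proof applies with $GL_n(\bbC)$ in place of $U(n)$.

\section{Relations with previous work}\label{prev-sec}

The only earlier proofs of the three theorems known to us are those of~\cite{R}. The bundles $E_\rho$ were studied before that in~\cite{RWY, BR}. Recent work of Willett~\cite{Willett} and Bunke~\cite{Bunke} takes the Atiyah--Segal construction in another direction, to approximate representations.

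\subsection{The formula}
In~\cite{R}, surjectivity and injectivity of $\Psi$ are checked by adding complementary bundles, and the formula is then obtained by comparing classifying maps. Our proof has the same classical ingredients, and here the gain is modest: passing to $T$ replaces these three arguments by one. The larger simplifications are in the applications.

\subsection{The Heisenberg manifold}
The proof in~\cite{R} starts from Lawson's computation of the deformation $K$--theory of the Heisenberg group~\cite{Lawson-simul}. It represents elements of $\ker\wt{\alpha}_m$ by families using~\cite{R-gp}, and lifts them through the holonomy fibration. It then separates path components by a theorem of Baird and Ramras~\cite[Corollary 1.3]{BR}, which is proved there using resolution of singularities and has been extended by Davis~\cite{Davis}. We replace the computation and the lifting by formula (\ref{Aq}) and Lemma~\ref{tau}, and the last step by Lemma~\ref{CS}.

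Decomposing representations of the Heisenberg group by central character is standard. It underlies Lawson's computation and the description of the representation spaces by Adem and Cheng~\cite{AC}, where Lemma~\ref{roots} can be found. The clock and shift matrices and the Grassmann connection used in Construction~\ref{con} are classical. So is the use of finite covers to study Chern--Simons invariants; exact calculations for torus bundles and Seifert manifolds appear in~\cite{Jeffrey, Auckly}. Our contribution is the families (\ref{Aq}) and the way they are detected.

\subsection{Property (T)}
The proof in~\cite{R} computes deformation $K$--theory from Wang's rigidity theorem~\cite{Wang}, using Lawson's spectral sequence and Bott cofiber sequence~\cite{Lawson-prod, Lawson-simul}. It then reduces to degree zero by realizing the Atiyah--Segal map as a map of $E_\infty$ ring spectra, and ends with Chern--Weil theory for a single flat bundle. We keep only this last step. The spectral gap argument we use is the usual construction of the Kazhdan projection, which goes back to Akemann and Walter~\cite{AW}, and the rigidity it expresses is Wang's.

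\section{Families of flat connections over the Heisenberg manifold}\label{H-sec}

\subsection{Background}
Give $\bbR^3$ the group law
$$(a,b,c)(x,y,z)=(a+x,\ b+y,\ c+z+ay).$$
The Heisenberg group $H$ is the subgroup of integer points. It has generators $X=(1,0,0)$ and $Y=(0,1,0)$, subject only to the condition that $Z=XYX^{-1}Y^{-1}=(0,0,1)$ is central. The Heisenberg manifold $N=H\backslash\bbR^3$ is a closed oriented $3$--manifold and a model for $BH$; its basepoint $*$ is the image of the origin. The first coordinate defines a map $x\co N\to S^1=\bbR/\bbZ$, which kills $Z$ on fundamental groups. The loop $t\mapsto(t,0,0)$ represents $X$ and is a section of $x$.

Let $\flatc_n$ be the space of flat unitary connections $d+A$ on $N\times\bbC^n$. Let $\mcG=\Map(N,U(n))$ be the gauge group, and $\mcG_0$ the subgroup defined by $g(*)=I$. As in~\cite{R}, these spaces are completed in sufficiently strong Sobolev norms. We need two standard facts.

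\begin{enumerate}
\item[(G1)] The holonomy map $\Hol\co\flatc_n\to\Hom(H,U(n))$ is continuous and satisfies $\Hol(g\cdot A)=g(*)\Hol(A)g(*)^{-1}$. Flat connections with conjugate holonomy are gauge equivalent. (See~\cite[Section 5]{BR}.)
\item[(G2)] The Chern--Simons function
$$\CS(A)=\frac1{8\pi^2}\int_N\mathrm{tr}\left(A\wedge dA+\tfrac23A\wedge A\wedge A\right)\in\bbR$$
is continuous, and $\CS(g\cdot A)-\CS(A)$ is an integer. If $g$ takes values in $SU(2)\subset U(n)$, this integer is the degree of $g\co N\to SU(2)$, for a suitable fixed orientation of $SU(2)$. (See~\cite{ChernSimons, Freed}.)
\end{enumerate}
Our convention is that parallel transport identifies a flat bundle of holonomy $\rho$ with the quotient of $\bbR^3\times\bbC^n$ by the action $h\cdot(p,v)=(hp,\rho(h)v)$.

\subsection{Flat bundles over the Heisenberg manifold}
Put $L=n!$.

\begin{lemma}\label{roots}
Every representation $\rho\co H\to U(n)$ satisfies $\rho(Z)^L=I$.
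\end{lemma}

\begin{proof}
An eigenspace of $\rho(Z)$, with eigenvalue $\lambda$ and dimension $r$, is $H$--invariant. On it $Z$ acts as a commutator, so taking determinants gives $\lambda^r=1$.
\end{proof}

\begin{lemma}\label{CS}
The function $\CS$ is constant on each path component of $\flatc_n$.
\end{lemma}

\begin{proof}
The automorphism $\delta(x,y,z)=(Lx,y,Lz)$ carries $H$ into $H$, and induces a covering $\delta\co N\to N$ of degree $L^2$. Let $A\in\flatc_n$. Since $\delta(Z)=Z^L$, the holonomy of $\delta^*A$ kills $Z$, so it has abelian image and can be diagonalized. By (G1), $\delta^*A$ is gauge equivalent to a connection $D=D_1\,dx+D_2\,dy$ with constant diagonal coefficients. As $dD=0=D\wedge D$, we have $\CS(D)=0$. By (G2),
$$L^2\,\CS(A)=\CS(\delta^*A)\in\bbZ.$$
So $\CS$ is a continuous function on $\flatc_n$ with values in a discrete set.
\end{proof}

Fix $m\geq1$. By Bott periodicity,
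$$\wt{K}^0(S^m\times S^1)\cong\wt{K}^0(S^m)\oplus\wt{K}^0(S^{m+1})\cong\bbZ.$$
Represent a generator $w$ by a smooth subbundle $W$ of a trivial bundle of rank $k$, and let $P\co S^m\times S^1\to M_k(\bbC)$ be the orthogonal projection onto $W$. We may take $k=m+1$. Indeed, by the stable range for complex bundles, $w$ and $-w$ are both represented in rank $\lceil m/2\rceil$, and a stably trivial bundle of rank $m+1$ over $S^m\times S^1$ is trivial.

\begin{construction}\label{con}
Let $q\geq2$ and $\zeta_q=e^{2\pi i/q}$. The matrix $\mathrm{diag}(1,\zeta_q,\dots,\zeta_q^{q-1})$ and the cyclic shift have commutator $\zeta_qI$. Rescaled to have determinant one, they define a representation $H\to SU(q)$. Since $SU(q)$ is $2$--connected, the associated flat bundle over $N$ is trivial. We obtain a smooth connection $a_q\in\flatc_q$ whose holonomy sends $Z$ to $\zeta_qI$.

For $s\in S^m$, let $W_s$ be the restriction of $W$ to $\{s\}\times S^1$, and regard $P_s=P(s,x)$ as a function on $N$. On $N\times(\bbC^k\otimes\bbC^q)$, set
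\begin{equation}\label{Aq}
A_q(s)=[P_s,dP_s]\otimes I+P_s\otimes a_q.
\end{equation}
To see that this is flat, note that
$$d+[P_s,dP_s]=P_s\circ d\circ P_s+(I-P_s)\circ d\circ(I-P_s)$$
is a direct sum of unitary connections on $x^*W_s$ and $x^*W_s^\perp$. Both are pulled back from a circle, so they are flat and have trivial holonomy along $Z$. Now $d+A_q(s)$ is the induced flat connection on
\begin{equation}\label{split}
\big(x^*W_s\otimes(\bbC^q,d+a_q)\big)\ \oplus\ \big(x^*W_s^\perp\otimes(\bbC^q,d)\big).
\end{equation}
For $n\geq kq$, adding a zero block gives continuous maps
$$A_q\co S^m\to\flatc_n\qquad\text{and}\qquad\rho^q=\Hol\circ A_q\co S^m\to\Hom(H,U(n)).$$
The element $Z$ acts by $\zeta_q$ on the first summand of (\ref{split}), and trivially on its orthogonal complement.
\end{construction}

We detect these families by recovering $W$ from their holonomy. For $\rho\in\Hom(H,U(n))$, let $V_q(\rho)=\ker(\rho(Z)-\zeta_qI)$. By Lemma~\ref{roots}, the spectrum of $\rho(Z)$ lies in a fixed finite set, so the orthogonal projection onto $V_q(\rho)$ is a fixed polynomial in $\rho(Z)$. These spaces therefore form a vector bundle $V_q$, of locally constant rank, and $H$ acts on its fibers. The mapping torus of the action of $X$,
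\begin{equation}\label{torus}
(V_q\times\bbR)\big/\big((v,t)\sim(Xv,t+1)\big),
\end{equation}
is a vector bundle over $\Hom(H,U(n))\times S^1$. For a family $\rho$ parametrized by $S^m$, let
$$\tau_q(\rho)\in\wt{K}^0(S^m\times S^1)=\bbZ w$$
be the reduced class of its pullback along $\rho\times\mathrm{id}$. This depends only on the unbased homotopy class of $\rho$.

\begin{lemma}\label{tau}
Let $q,r\geq2$.
\begin{enumerate}
\item[(a)] $\tau_q$ is a homomorphism on $\pi_m\Hom(H,U(n))$, for every basepoint.
\item[(b)] If $\rho_s=u(s)\sigma u(s)^{-1}$ for a fixed representation $\sigma$ and a continuous map $u\co S^m\to U(n)$, then $\tau_q(\rho)=0$.
\item[(c)] $\tau_q(\rho^q)=qw$, and $\tau_q(\rho^r)=0$ for $r\neq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The stable classifying map of (\ref{torus}) has an adjoint
$$\Hom(H,U(n))\longrightarrow\Map(S^1,BU).$$
The target is a path-connected $H$--group, so its $m$th homotopy group at any basepoint is $[S^m,\Map(S^1,BU)]=\wt{K}^0(S^m\times S^1)$. The induced map on $\pi_m$ is $\tau_q$.

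(b) The maps $u(s)\co V_q(\sigma)\to V_q(\rho_s)$ are $H$--equivariant isomorphisms. So the bundle defining $\tau_q(\rho)$ is pulled back from $S^1$, and is trivial.

(c) Parallel transport along $t\mapsto(t,0,0)$, which is continuous in $s$, identifies the bundle defining $\tau_q(\rho^q)$ with the restriction to that loop of the first summand of (\ref{split}). The loop is a section of $x$, so this bundle over $S^m\times S^1$ is $W\otimes\bbC^q$. If $r\neq q$, then $V_q(\rho^r_s)=0$.
\end{proof}

\subsection{Homotopy in the space of flat connections}
Following~\cite{R}, let $\wt{\pi}_m$ of a space be the direct sum of the groups $\pi_m$ of its path components, with one basepoint chosen in each. For $A\in\flatc_n$, the \emph{gauge orbit inclusion} is the map $\mcG\to\flatc_n$, $g\mapsto g\cdot A$, or the map it induces on $\wt{\pi}_m$. The \emph{based} gauge orbit inclusion is its restriction to $\mcG_0$.

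\begin{theorem}\label{H-thm}
Let $m,R\geq1$ and $n\geq(m+1)(R+1)$. Then $\wt{\pi}_m(\flatc_n)$ has a subgroup $F$ such that:
\begin{enumerate}
\item $F$ is free abelian of infinite rank;
\item $\Hol_*(F)\leq\wt{\pi}_m\Hom(H,U(n))$ is free abelian of rank $R$;
\item no non-trivial element of $F$ lies in the image of a gauge orbit inclusion, based or not.
\end{enumerate}
\end{theorem}

In~\cite{R}, part (3) is obtained for the full gauge group only when $m=1$ or $m$ is even, and the lower bound on $n$ is not explicit.

\begin{proof}
For each $j\in\bbZ$ choose a smooth based map $g_j\co N\to SU(2)\subset U(n)$ of degree $j$, and consider the spheres
$$g_j\cdot A_q\co S^m\longrightarrow\flatc_n,\qquad 2\leq q\leq R+1,\quad j\in\bbZ.$$
By (G1), the holonomy of $g_j\cdot A_q$ is $\rho^q$. The families $\rho^q$ lie in different path components of $\Hom(H,U(n))$, since $V_q$ has positive rank along $\rho^q$ and rank zero along the others. For fixed $q$, the spheres $g_j\cdot A_q$ lie in different path components of $\flatc_n$, by (G2) and Lemma~\ref{CS}. So no two of our spheres lie in the same component. We use the points $g_j\cdot A_q(1)$ and their holonomies as the basepoints of their components.

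Let $f_{q,j}\in\wt{\pi}_m(\flatc_n)$ be the class of $g_j\cdot A_q$, and let $F$ be the subgroup generated by these classes. By Lemma~\ref{tau},
$$\tau_q\Hol_*(f_{q,j})=\tau_q(\rho^q)=qw,$$
so $f_{q,j}$ and the class of $\rho^q$ have infinite order. Elements of infinite order in distinct summands of a direct sum form a basis of a free abelian subgroup. This proves (1) and (2).

Suppose $f=\sum c_{q,j}f_{q,j}$ is in the image of the gauge orbit inclusion of $A$. Then each coordinate $c_{q,j}f_{q,j}$ is a product of classes freely homotopic to maps $s\mapsto g(s)\cdot A$, with $g\co S^m\to\mcG$. By (G1) and Lemma~\ref{tau}(b), the homomorphism $\tau_q\Hol_*$ kills all such classes. Hence $c_{q,j}\,qw=0$ for all $q$ and $j$, and $f=0$.
\end{proof}

\subsection{Flat connections and the topological Atiyah--Segal map}
Our classes remain independent after stabilization, so we also recover~\cite[Corollary 7.10]{R}.

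\begin{corollary}
For each $m\geq1$, the classes $[A_q]$, $q\geq2$, are linearly independent in $\rh_m(\coprod_n\flatc_n)$. Their images $[\rho^q]$ are linearly independent elements of $\ker\wt{\alpha}_m$.
\end{corollary}

\begin{proof}
Each $\tau_q$ is additive under block sum and vanishes on constant families, so it defines a homomorphism on $\rh_m\Rep(H)$. Independence follows from Lemma~\ref{tau}(c). Parallel transport identifies $E_{\rho^q}$ with the trivial bundle over $S^m\times N$, so $\wt{\alpha}_m[\rho^q]=0$ by Theorem~\ref{TAS}.
\end{proof}

\section{Groups satisfying Kazhdan's property (T)}\label{T-sec}

A discrete group $G$ has property (T) if there are a finite set $Q\subset G$ and a number $\kappa>0$ such that
$$\max_{g\in Q}\|\theta(g)v-v\|\geq\kappa\|v\|$$
for every vector $v$ in every unitary representation $\theta$ without non-zero invariant vectors~\cite[Section 1.1]{BHV}. We need only this definition.

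\begin{theorem}\label{T-thm}
Suppose that $G$ has property $(\mathrm{T})$ and that $BG$ is homotopy equivalent to a finite CW complex. Let $\Sigma$ be a finite CW complex, for instance $S^m$. Then for every family $\rho\co\Sigma\to\Hom(G,U(n))$, the class $[E_\rho]-n\in\wt{K}^0(\Sigma\times BG)$ is torsion.
\end{theorem}

\begin{proof}
For a finite-dimensional unitary representation $\theta$, consider
$$\Delta_\theta=\sum_{g\in Q}(\theta(g)-I)^*(\theta(g)-I).$$
This operator vanishes on the invariant vectors and is at least $\kappa^2$ on their orthogonal complement. The projection onto the invariant vectors is therefore $\phi(\Delta_\theta)$, where $\phi(t)=\max(0,1-t/\kappa^2)$. In particular, it depends continuously on $\theta$.

Let $\sigma$ run over the finite-dimensional irreducible unitary representations of $G$, one from each isomorphism class, and put $d_\sigma=\dim\sigma$. Applying the previous paragraph to $\sigma^*\otimes\rho_s$ shows that the spaces $\Hom_G(\sigma,\rho_s)$ form a vector bundle $M_\sigma$ over $\Sigma$. Its rank is constant on each of the finitely many components of $\Sigma$, so only finitely many $M_\sigma$ are non-zero. By complete reducibility and Schur's lemma, evaluation is a $G$--equivariant isomorphism of bundles
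$$\bigoplus_\sigma M_\sigma\otimes\bbC^{d_\sigma}\xrightarrow{\ \cong\ }\Sigma\times\bbC^n,$$
where $G$ acts through the representations $\sigma$ on the left and through $\rho$ on the right.

Write $\boxtimes$ for the external product. Passing to associated bundles gives $[E_\rho]=\sum_\sigma[M_\sigma]\boxtimes[E_\sigma]$, while forgetting the action gives $n=\sum_\sigma d_\sigma[M_\sigma]$. Hence
\begin{equation}\label{T-formula}
[E_\rho]-n=\sum_\sigma[M_\sigma]\boxtimes\big([E_\sigma]-d_\sigma\big).
\end{equation}

Finally, each class $[E_\sigma]-d_\sigma$ is torsion, by the classical argument. Replace $BG$ by a homotopy equivalent compact smooth manifold with boundary. There $E_\sigma$ has a flat connection, so its Chern character is $d_\sigma$ by Chern--Weil theory. On a finite complex, the kernel of the Chern character is the torsion subgroup of $K$--theory~\cite{AH}.
\end{proof}

\begin{remark}
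By (\ref{T-formula}), the order of $[E_\rho]-n$ divides the exponent of the torsion subgroup of $K^0(BG)$, whatever $\Sigma$, $n$ and $\rho$ may be. Moreover, the slant product of $[E_\rho]$ with any reduced rational $K$--homology class of $BG$ vanishes. So no such class is flatly detectable in the sense of~\cite[Definition 3.4]{RWY}. This settles the case of non-spherical families, left open in~\cite[Remark 8.7]{R}.
\end{remark}

\end{document}
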